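\documentclass[aps,prb,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\newapp}[2]{\section*{Appendix #1: #2}\setcounter{equation}{0}\renewcommand{\theequation}{#1\arabic{equation}}}

\begin{document}

\title{Exact Gain Decomposition and the Limits of Parabolic Extreme-Value Scaling at the Integer Quantum Hall Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the open Chalker--Coddington network find a nearly parabolic exponent $\tau_{\max}(q)$ for the moments $\E|\psi|_{\max}^{2q}$ at $|q|\lesssim1$, and leave its continuation open. We treat the critical network on a torus analytically. The gain-normalized state is a closed-network eigenvector, and the total intensity is the inverse of that eigenvector's weight on a link drawn from the eigenvector itself. This gives the sum rule $\tilde\tau_{\max}(1)=1+\tau_{\max}(1)$. We prove that $\Prob(|\psi|_{\max}^2>x)$ is of exact order $x^{-2}$ at every even size $L\ge28$, so the extreme moments are finite if and only if $q<2$. The parabola therefore fails at large positive $q$, and we show that it also fails at large negative $q$. We further prove $\E|\psi|_{\max}^2\ge e^{a\sqrt{\ln L}}$ with $a>0$, which excludes random-vector extremes. Under a stated multifractal scaling hypothesis, we express $\tau_{\max}$ through the ordinary multifractal spectrum and find that it freezes at negative $q$. The proposed spectrum $\Delta_q=q(1-q)/4$ gives $\tau_{\max}(q)=-q^2/8-(2^{-1/2}-1/4)q$, frozen below $q=1-2\sqrt2$.
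\end{abstract}
\maketitle

\textit{Introduction.}---The largest amplitude of a random wave is sensitive to correlations that bulk averages miss. In a uniformly random unit vector with $N$ components, the largest intensity is about $N^{-1}\ln N$ and has Gumbel fluctuations \cite{Lak}. For multifractal patterns, the analogy with logarithmically correlated fields predicts instead a power law set by the edge of the singularity spectrum \cite{FG}. Driving the system through a lead changes the statistics again. For a random-matrix cavity with one channel, Fyodorov and Safonova found an intensity density decaying as $I^{-3}$ and a nonclassical law for the maximum \cite{FS}.

Multifractality and driving meet in the point-contact geometry \cite{BWZ} of the Chalker--Coddington (CC) network \cite{CC}, the standard model of the integer quantum Hall transition \cite{EM}. Klesse and Zirnbauer related its two-point conductance exactly to closed-network eigenvectors \cite{KZ}. Ossipov and Fyodorov related delay times to eigenfunction intensities within the $\sigma$ model \cite{OF}; see also Ref.~\cite{MFME}. Recently Mu, Saberi and Zirnbauer proposed a closed formula for the one-link moments on a torus \cite{MSZ}. None of these works addresses the maximum.

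Li and Saberi \cite{LS} studied it numerically. They wrote $|\psi|_{\max}=A|\tilde\psi|_{\max}$, with $A$ a global gain, and fitted the extreme-moment exponent for $|q|\lesssim1$ by
\begin{equation}\label{fit}
\tau_{\max}(q)\approx-\gamma q^2+\nu q,\quad \gamma\approx0.137,\quad \nu\approx-0.430 .
\end{equation}
They interpreted the maxima as a sector distinct from ordinary multifractality, and asked whether the parabola survives at larger $|q|$.

In this Letter we answer that question in the negative. We identify the joint law of the two factors (Theorem 1), locate the exact order at which the moments diverge (Theorem 2), and bound the growth of the maximum from below (Theorem 3). These three results hold for the lattice model with no scaling assumption. Theorem 4 is conditional: it computes the extreme exponents from the ordinary multifractal ones.

\textit{CC networks.}---The nodes form the torus $\mathbb Z_L^2$, with $L\ge4$ even, and its $N=2L^2$ edges are the links. At even nodes the two horizontal links are incoming and the two vertical links are outgoing. At odd nodes the roles are exchanged. One time step is $U=\mathrm{diag}(e^{i\theta_l})S$, with independent uniform phases $\theta_l$. At each node $S$ acts by $H=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, where the first component is the link directed toward increasing coordinate. A contact on link $c$ produces the stationary state
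\begin{equation}\label{state}
\psi=(1-\Q U)^{-1}|c\rangle,\qquad \Q=1-|c\rangle\langle c| .
\end{equation}

For the closed network, let $p_l=|\phi_l|^2$ be the intensities of a normalized eigenvector of $U$ chosen uniformly at random. We write $\Prob_0$ and $\E_0$ for their law and average, and $P_s=\sum_lp_l^s$ for the inverse participation ratios.

\textit{Extreme-value multifractality.}---As in Ref.~\cite{LS}, let $|\psi|_{\max}=\max_{l\ne c}|\psi_l|$ and $A^2=\sum_{l\ne c}|\psi_l|^2$. The exponents, where they exist, are defined by
\begin{equation}
\begin{aligned}
\E|\psi|_{\max}^{2q}&=L^{-2\tau_{\max}(q)+o(1)},\\
\E|\tilde\psi|_{\max}^{2q}&=L^{-2\tilde\tau_{\max}(q)+o(1)} .
\end{aligned}
\end{equation}
Exact formulas are simpler if the contact, where $\psi_c=1$, is included. Put
\begin{equation}
I_l=|\psi_l|^2,\quad W=\sum_lI_l,\quad M=\max_lI_l,\quad m=\frac MW .
\end{equation}
The two links fed by $c$ together carry at least unit intensity. Hence $M$, $W$ and $m$ differ from $|\psi|_{\max}^2$, $A^2$ and $|\tilde\psi|_{\max}^2$ by at most a factor of two, and they have the same exponents. Under $\Prob_0$ we write $m=\max_lp_l$.

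\textit{Exact gain decomposition.}---Our starting point extends the argument of Klesse and Zirnbauer \cite{KZ} from a pair of links to the whole state (Appendix A).

\textbf{Theorem 1.} \emph{For every nonnegative measurable $F$,}
\begin{equation}\label{palm}
\E F(I)=\E_0\big[Np_c\,F(p/p_c)\big].
\end{equation}
\emph{If $F$ is invariant under the lattice symmetries and $g\ge0$, then}
\begin{equation}\label{joint}
\E\big[F(I/W)\,g(W)\big]=\E_0\Big[F(p)\sum_lp_l\,g(1/p_l)\Big].
\end{equation}

Thus the pair $(m,W)$ can be generated in two steps. Draw a closed eigenvector and take its maximum $m$. Then draw a link $l$ with probability $p_l$ and set $W=1/p_l$. In particular, $m$ has the same law in the open and closed networks, and
\begin{equation}\label{moments}
\E M^q=\E_0\big[m^qP_{1-q}\big],\qquad \E W^q=\E_0P_{1-q}.
\end{equation}
The second identity is a finite-size form of the delay-time relation of Ref.~\cite{OF}. Taking $q=1$ in the first, and computing the chance that the drawn link is the maximal one, gives
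\begin{equation}\label{sumrule}
\frac{\E M}{N}=\E m=\Prob\big(|\psi|_{\max}\le1\big).
\end{equation}
(Ties between links have probability zero, by Appendix B.) Therefore
\begin{equation}
\tilde\tau_{\max}(1)=1+\tau_{\max}(1).
\end{equation}
The fits of Ref.~\cite{LS} give about $0.43$ on the left and $0.433$ on the right.

\textit{Breakdown of the parabola.}---Since $M\ge1$, the function $\tau_{\max}$ is nonincreasing. Since $P_{1-q}\ge m^{1-q}$, Eq.~(\ref{moments}) bounds it above by $\tilde\tau_{\max}(1)$. It therefore saturates as $q\to-\infty$, whereas the parabola (\ref{fit}) turns downward below $q\approx-1.57$. At positive $q$ the failure is more drastic.

\textbf{Theorem 2.} \emph{For every even $L\ge28$ there are constants $0<C_1(L)\le C_2(L)<\infty$ such that, for all large $x$,}
\begin{equation}\label{tail}
C_1x^{-2}\le\Prob\big(|\psi|_{\max}^2>x\big)\le C_2x^{-2}.
\end{equation}
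\emph{The same holds for $A^2$. Hence $\E|\psi|_{\max}^{2q}$ and $\E A^{2q}$ are finite if and only if $q<2$.}

By Theorem 1, a large gain requires the eigenvector nearly to vanish at the contact. A complex amplitude should vanish in codimension two, and this suggests the random-matrix exponent of Ref.~\cite{FS}. In the CC network, however, there are only two random phases per node and the amplitudes are strongly constrained. One must show that such zeros occur. One must also show that degenerate patterns, such as nearly dark regions or strips, do not give a heavier tail.

We derive the joint density of all link intensities (Appendix B) and bound it scale by scale (Appendix C). The zeros follow from mirror symmetry at the critical point (Appendix D).

So neither the gain nor the maximum has a log-normal tail at any of these sizes. Moreover, the plain sample average of $|\psi|_{\max}^{2q}$ has infinite variance for $q\ge1$. Evaluating $m^qP_{1-q}$ on the normalized state instead gives an estimator of $\E M^q$ that is bounded for all $q\le1$.

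\textit{Growth of the maximum.}---If the eigenvectors were uniformly random, Eq.~(\ref{sumrule}) would give $\E M\simeq\ln N$. The critical network exceeds every power of this value.

\textbf{Theorem 3.} \emph{There is $a>0$ such that, for all large even $L$,}
\begin{equation}\label{growth}
\E|\psi|_{\max}^2\ge e^{a\sqrt{\ln L}},\qquad
\E|\tilde\psi|_{\max}^2\ge N^{-1}e^{a\sqrt{\ln L}} .
\end{equation}

The proof (Appendix E) finds in a typical sample a small region that acts as a resonator with an exponentially long lifetime. This is the mechanism of anomalously localized states \cite{FE}, and the sum rule converts it into a bound on the maximum.

\textit{Extreme-moment exponent.}---To obtain power laws we need an assumption on the closed network. Let $\tau(s)=2(s-1)+\Delta_s$ be its multifractal spectrum, taken to be continuous. Let $q_c>1$ be the point at which the typical spectrum freezes \cite{EM}, and put
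\begin{equation}
\alpha_-=\frac{\tau(q_c)}{q_c},\qquad
\tau^\typ(s)=\begin{cases}\tau(s),&s\le q_c,\\ \alpha_-s,&s\ge q_c.\end{cases}
\end{equation}

\textbf{Hypothesis (H).} \emph{For every $s>-1$:}

(i) \emph{$-\ln P_s/\ln L\to\tau^\typ(s)$ in probability;}

(ii) \emph{$\E_0P_s^k\le L^{-k\tau^\typ(s)+o(1)}$ for all $k>0$ with $-1<ks\le q_c$ and, if $s>1$, for all $k<0$.}

For $s,k>0$ this is the accepted picture, in which $P_s/P_s^\typ$ has a scale-invariant law with tail index at least $q_c/s$ \cite{ME,EM}. The case $k<0$ says that unusually flat eigenvectors are rarer than any power of $L$. The restriction $ks>-1$ is forced by the zeros behind Theorem 2. Hypothesis (H) has not been proved for the CC network. It does not assume that $\Delta_s$ is parabolic, which is disputed \cite{EMM,MSZ}.

\textbf{Theorem 4.} \emph{Assume} (H). \emph{Then $\tilde\tau_{\max}(q)=\alpha_-q/2$ for $q\le q_c$, and}
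\begin{equation}\label{main}
2\tau_{\max}(q)=\alpha_-q+\tau^\typ(1-q)\quad\text{\emph{for} } q<\frac{2q_c}{q_c+1}.
\end{equation}

The proof is in Appendix F. With the symmetry $\Delta_{1-q}=\Delta_q$ \cite{MFME}, Eq.~(\ref{main}) reads
\begin{equation}\label{two}
2\tau_{\max}(q)=\begin{cases}\Delta_q-(2-\alpha_-)q,&q\ge1-q_c,\\ \alpha_-,&q\le1-q_c.\end{cases}
\end{equation}
Above the freezing point, $\tau_{\max}$ is therefore parabolic exactly when $\Delta_q$ is. The normalized exponent is linear, as anticipated for closed multifractals \cite{FG}. Under (H), the small curvature of $\tilde\tau_{\max}$ found in Ref.~\cite{LS} is a finite-size effect.

For the proposed spectrum $\Delta_q=q(1-q)/4$ \cite{Zirn,MSZ}, one has $q_c=2\sqrt2$ and $\alpha_-=9/4-\sqrt2$. Then
\begin{equation}
\gamma=\frac18,\qquad \nu=\frac14-\frac1{\sqrt2}\approx-0.457 .
\end{equation}
This parabola holds for $1-2\sqrt2\le q<1.47$. At its vertex it joins the plateau $\alpha_-/2\approx0.418$, which is also the slope of $\tilde\tau_{\max}$.

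These parameter-free values are within ten percent of the fitted $0.137$, $-0.430$ and $0.430$, but outside the quoted errors. Slow convergence is expected. In a logarithmically correlated field, $\ln m$ contains the term $-(3/2q_c)\ln\ln L$ \cite{CLD,FG}. At the simulated sizes this would raise the effective $\nu$ by about $0.04$, which has the sign and magnitude of the discrepancy. We have not derived this correction for the network.

\textit{Extreme-value singularity spectrum.}---Write $M=L^{-2\alpha}$, and let $f_{\max}(\alpha)=q\alpha-\tau_{\max}(q)$ with $\alpha=\tau_{\max}'(q)$, as in Ref.~\cite{LS}. Let $f$ be the Legendre transform of $\tau$, now assumed differentiable. Equation (\ref{main}) gives
\begin{equation}
2f_{\max}(\alpha)=f(\beta)-\beta,\qquad \beta=\alpha_--2\alpha .
\end{equation}
The extreme spectrum is thus a sheared copy of the ordinary one. Indeed, the link drawn in Theorem 1 has $p_l=L^{-\beta}$ with probability $L^{f(\beta)-\beta}$, and then $M=L^{\beta-\alpha_-}$. The spectrum ends at $\alpha=0$, where the contact sits on the highest peak. Such samples dominate all moments with $q<1-q_c$, which explains the plateau.

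\textit{Conclusions.}---The extremes of the open CC network are fixed exactly by closed-network eigenvectors. Their moments obey a sum rule, saturate at negative order, and diverge precisely from $q=2$ on. The mean maximum grows faster than any power of $\ln L$. Under (H), the fitted parabola is the ordinary multifractal spectrum plus a linear term.

Several problems remain. We have not proved power-law growth without (H), and the constants in Theorem 2 are not uniform in $L$. For $2q_c/(q_c+1)\le q<2$ we obtain only the inequality $\le$ in Eq.~(\ref{main}). The Gaussian bulk of $\ln|\psi|_{\max}$ is explained at the level of exponents, not by a central limit theorem.

\appendix
\section*{Appendix}

Appendix A proves Theorem 1, Appendices B--D prove Theorem 2, and Appendices E and F prove Theorems 3 and 4. Constants may change from line to line. They may depend on $L$ in Appendices B--D only.

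\newapp{A}{Stationary states and closed eigenvectors}

The method is spectral averaging over one phase \cite{SW,KZ}.

\paragraph{Symmetry.}
A $2\times2$ unitary matrix with entries of modulus $2^{-1/2}$ differs from $H$ only by phases on its rows and columns. After a diagonal conjugation of $U$, these can be absorbed in the $\theta_l$. The law of the intensities is therefore invariant under all automorphisms of the directed lattice. Even translations, reflections in rows and columns, and the map $(i,j)\mapsto(j+1,i)$ act transitively on links. So Eq.~(\ref{joint}) follows from Eq.~(\ref{palm}) by averaging over $c$.

\paragraph{Reflection phase.}
The determinant of $1-\Q U$ is a polynomial in the $e^{i\theta_l}$ with constant term one, so it is almost surely nonzero. The state $\psi$ does not depend on $\theta_c$. It satisfies $\psi_c=1$ and $(U\psi)_l=\psi_l$ for $l\ne c$. By unitarity $(U\psi)_c=e^{i\chi}$, with $\chi-\theta_c$ real and independent of $\theta_c$. Thus
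\begin{equation}
(1-U)\psi=(1-e^{i\chi})|c\rangle .
\end{equation}
Differentiate with respect to $\theta_l$, choose $\theta_c$ so that $\chi=0$, and multiply by $\psi^\dagger$. Since then $\psi^\dagger(1-U)=0$, we get
\begin{equation}\label{HF}
\partial\chi/\partial\theta_l=I_l .
\end{equation}
Neither side depends on $\theta_c$, so this holds for every $\chi$. If $U$ is replaced by $e^{-i\omega}U$, it follows that $\partial_\omega\chi=-W$.

\paragraph{Averaging.}
Fix all phases except $\theta_c$. Call an eigenvalue $e^{i\omega}$ of $U$ \emph{visible} if it has an eigenvector with $\phi_c\ne0$. A given $\omega$ is visible for at most one $\theta_c$. Indeed, if $\phi$ and $\phi'$ are such eigenvectors for $\theta_c$ and $\theta_c+\delta$, then $\langle U\phi,U\phi'\rangle=\langle\phi,\phi'\rangle$ gives $(e^{-i\delta}-1)\bar\phi_c\phi'_c=0$. We may therefore discard the finitely many $\omega$ at which $1-e^{-i\omega}\Q U$ is singular.

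At any other $\omega$, an eigenvector must equal $\phi_c\psi(\omega)$. So $e^{i\omega}$ is visible exactly when $\chi(\omega)\in2\pi\mathbb Z$. It is then simple, with $p=I/W$. Along this curve $|d\theta_c|=W\,d\omega$ and $p_c=1/W$, so
\begin{equation}\label{SA}
\int\frac{d\theta_c}{2\pi}\sum_{\rm visible}p_c\,F(p/p_c)=\int\frac{d\omega}{2\pi}\,F\big(I(\omega)\big).
\end{equation}
The law of $I(\omega)$ does not depend on $\omega$. Equation (\ref{palm}) follows once we show that almost surely all $N$ eigenvalues are visible.

Taking $F=I_l$ gives $\E I_l=\E\sum_{\rm visible}p_l\le1$. A shortest path from $c$ to $l$ gives a nonzero Taylor coefficient of the rational function $\psi_l$, so $I_l>0$ almost surely. As a function of $e^{i\theta_l}$, the reflection amplitude $e^{i\chi}$ is rational and unimodular. By Eq.~(\ref{HF}), $\int I_l\,d\theta_l/2\pi$ is its winding number, a positive integer. Hence $\E I_l\ge1$.

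It follows that $\sum_{\rm visible}p_l=1$ almost surely for every $l$, so the visible eigenvectors are complete. In particular, almost surely the spectrum is simple, no eigenvector component vanishes, and $\Q U$ has spectral radius less than one.

\newapp{B}{Joint density of the intensities}

At a node $v$ with incoming intensities $I_1,I_2$ and outgoing intensities $I_3,I_4$, put
\begin{equation}
\Lambda_v=4I_1I_2-(I_3-I_4)^2 .
\end{equation}
The nodewise conservation laws $I_1+I_2=I_3+I_4$ define a linear space of dimension $L^2+1$. Let $\mathcal K$ be the open cone in this space on which all $I_l>0$ and all $\Lambda_v>0$. We claim that $p\in\mathcal K$ almost surely and that
\begin{equation}\label{density}
\Prob_0(dp)\le C\prod_v\Lambda_v(p)^{-1/2}\,dp ,
\end{equation}
where $dp$ is Lebesgue measure on the slice $\sum_lp_l=1$.

At the node entered by $c$, with second incoming link $l$, we have $\Lambda_v=4(\mathrm{Im}\,\psi_l)^2$. If this vanished with positive probability, it would vanish identically in the phases. The function $\zeta\mapsto\langle l|(1-\zeta\Q U)^{-1}|c\rangle$ would then be analytic on the closed unit disk, real on the circle and zero at the origin. It would be identically zero, contradicting $I_l>0$. Theorem 1 and symmetry now give $\Lambda_v(p)>0$ almost surely at every node.

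Next multiply $U$ on the right by an independent diagonal matrix of uniform phases. By a diagonal conjugation, this leaves the law of $I$ unchanged. For a fixed vector $u$, the components of $Uu$ leaving different nodes are now independent. At each node they have independent uniform phases and intensities
\begin{equation}
\tfrac12(I_1+I_2)\pm\sqrt{I_1I_2}\cos\varphi ,
\end{equation}
with $\varphi$ uniform. Their intensity density is $(2/\pi)\Lambda_v^{-1/2}\delta(I_1+I_2-I_3-I_4)$.

Insert this into the average of the Kac--Rice identity
\begin{equation}
F(\psi)=\int_{u_c=1}\!du\,F(u)\,|\det(1-\Q U)|^2\,\delta\big(\Q(u-Uu)\big).
\end{equation}
The node feeding $c$ has only one constrained output, so it contributes $\Lambda_v^{-1/2}$ without a delta function. The other $L^2-1$ conservation laws are independent and imply the last one. The calculation is legitimate for continuous $F$ supported away from the sets $I_l=0$ and $\Lambda_v=0$, where the densities are smooth. We have just shown that those sets are null. Thus $I$ has density
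\begin{equation}
C\,\mathcal D(I)\prod_v\Lambda_v(I)^{-1/2}
\end{equation}
on the slice $I_c=1$ of $\mathcal K$. Here $\mathcal D$ is the mean of $|\det(1-\Q U)|^2$ conditioned on $\psi=u$.

Tune $\theta_c$ so that $Uu=u$. Then $\det(1-\Q U)$ is the principal minor of $1-U$ at $c$. It equals $p_c$ times the product of the other $N-1$ eigenvalues of $1-U$, where $p=I/W$. Hence $\mathcal D\le4^Np_c^2$.

Passing to the slice $\sum_lp_l=1$ produces the Jacobian $p_c^{-L^2-1}$. The $\Lambda_v$ produce the factor $p_c^{L^2}$, and Eq.~(\ref{palm}) produces $1/(Np_c)$. All powers of $p_c$ cancel, which proves Eq.~(\ref{density}).

\newapp{C}{Upper bound on small intensities}

We prove that, for $L\ge28$,
\begin{equation}\label{upper}
\Prob_0\big(\min_lp_l\le\epsilon\big)\le C\epsilon .
\end{equation}
Let $\mu(dI)=\prod_v\Lambda_v^{-1/2}dI$ on $\mathcal K$. By Eq.~(\ref{density}) and homogeneity, it suffices to bound $\mu(\frac12<\max I_l\le1,\ \min I_l\le\epsilon)$ by $C\epsilon$. We use a decomposition by scales, in the spirit of Hepp sectors \cite{Hepp}.

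\paragraph{One node.}
Conservation gives
\begin{equation}
\Lambda_v=4I_3I_4-(I_1-I_2)^2=8I_1I_3-(I_2-I_1-2I_3)^2 ,
\end{equation}
and the analogous forms under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. Three facts follow.

(a) $\Lambda_v$ is at most eight times the product of any two intensities at $v$.

(b) If $\Lambda_v>0$, no intensity at $v$ exceeds six times the second smallest, because $(1+\sqrt2)^2<6$.

(c) For fixed $I_1,I_3$, the values of $I_2$ with $0<\Lambda_v\le\lambda$ have total length at most $\lambda/\sqrt{I_1I_3}$.

\paragraph{Cells.}
Divide the region into cells $x_l/2<I_l\le x_l$, $\lambda_v/2<\Lambda_v\le\lambda_v$, where $x_l$ and $\lambda_v$ are powers of two and $\max_lx_l=1$. Let $l_0$ be a link with the smallest value, $x_{l_0}=2^{-n}$. By symmetry we may take it horizontal. Let $2^{-n'}$ be the smallest value among the other links. Let $w_v^2$ be the product of the two smallest $x_l$ at $v$, and put $\delta_v=\lambda_v/w_v^2$. By (a), $\delta_v\le16$ in a nonempty cell.

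\paragraph{Coordinates.}
Choose a node $o$, and call the set $X$ of nodes in its row or column the \emph{seam}. In every row choose a horizontal link with least $x_l$ as the \emph{start}, taking $l_0$ in its own row. Let $Y$ consist of the $L$ starts and the $L$ vertical links just above the seam row. Their intensities are our first coordinates.

Now treat the other rows in upward cyclic order. In each, walk from the start in both directions until the seam column is reached. At a node $v\notin X$, the link $a_v$ below it and the link $a'_v$ by which we arrive are already known. Take the next horizontal intensity as a new coordinate. Conservation then fixes all links above the row. At the end it also fixes the seam row from its start.

These $2L+(L-1)^2=L^2+1$ linear coordinates determine $I$. Integrating them in reverse order and using (c) gives
\begin{align}
\mu(\text{cell})&\le C\,R_o\prod_{v\notin X}\delta_v^{1/2}\prod_{v\in X}\delta_v^{-1/2},\label{cell}\\
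R_o&=\prod_{l\in Y}x_l\prod_{v\notin X}\frac{w_v}{\sqrt{x_{a_v}x_{a'_v}}}\prod_{v\in X}\frac1{w_v}.
\end{align}

\paragraph{Levels.}
For $1\le k\le n$, call the links in $Z_k=\{l:x_l\le2^{-k}\}$ \emph{low} and the others \emph{high}. Since $R_o$ is a monomial in the $x_l$,
\begin{equation}
R_o=2^{-\sum_kE_o(Z_k)},
\end{equation}
where $E_o(Z)$ is the total power carried by the links in $Z$.

By (b), at all but at most $3L^2$ levels every node has $0$, $1$ or $4$ low links. The exceptional levels only affect the constant. At the other levels, call a node with four low links \emph{full} and a node with one low link a \emph{boundary} node. Let $b$ be the number of boundary nodes and $b_X$ the number of them in $X$.

The contributions to $E_o$ are as follows. A low link in $Y$ gives $1$. A boundary node outside $X$ gives $\frac12$ if its low link is the next horizontal link or the link above it. A node in $X$ gives $-1$ if it is full and $-\frac12$ if it is a boundary node. Nothing else contributes. We claim that
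\begin{equation}\label{count}
E_o\ge\tfrac14b-b_X+\tfrac12\xi ,
\end{equation}
provided $l_0$ is not in the seam row. Here $\xi=1$ if the seam node in the row of $l_0$ has two high horizontal links, and $\xi=0$ otherwise.

Consider a row, other than the seam row, that contains a low horizontal link. Its start is low. Let $n_\uparrow$ and $n_\downarrow$ count the steps of the two walks from low to high and from high to low. Let $h$ be the number of low horizontal links at its seam node. Then $n_\uparrow-n_\downarrow=2-h$. The start, the steps from high to low and the horizontal links at the seam node therefore contribute
\begin{equation}
1+\tfrac12n_\downarrow-\tfrac12h=\tfrac12n_\uparrow .
\end{equation}
Every maximal run of high links is entered at least once. If $h=0$, the run through the seam node is entered twice. Each run ends at two boundary nodes. So we obtain $\frac14$ for each boundary node whose low link is horizontal, and the additional $\frac12\xi$.

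Among boundary nodes whose low link is vertical, exactly half have it above them. Outside $X$ each of these gives $\frac12$, which again amounts to $\frac14$ per boundary node. A full node in the seam row is compensated by the low link of $Y$ above it. Finally, a boundary node in $X$ costs at most $\frac12$ and removes at most $\frac12$ from the counts just made. This proves Eq.~(\ref{count}).

\paragraph{Averaging over seams.}
Choose $o$ uniformly among the nodes that share neither a row nor a column with an endpoint of $l_0$. Any given node lies in $X$ with probability at most $\kappa=2/(L-2)\le1/13$. Write $\bar E$ for the mean of $E_o$. The number $b$ is even, and if $b\ge6$ then
\begin{equation}
\bar E\ge6(\tfrac14-\kappa)\ge27/26 .
\end{equation}

Suppose that $b\le4$. Call a row or column \emph{mixed} if it has both low and high links along it. Each mixed line accounts for at least two boundary nodes, so at most two lines are mixed.

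No line is entirely low. If one were, every transversal line would contain a low link. One of those would be entirely low too, and so every line would contain a low link. A high link exists because $k\ge1$. It would make its own line mixed, as well as the transversal lines through its two endpoints, giving three mixed lines.

Consequently a full node makes both of its lines mixed, and there is at most one full node. So $Z$ is either $\{l_0\}$, or two disjoint links, or the four links at one node. In the first case $b=2$, $b_X=0$ and $\xi=1$, so $\bar E\ge1$. In the other two cases $b=4$, and $\xi=1$ except for at most two choices of the seam column. Hence
\begin{equation}
\bar E\ge1-4\kappa+\tfrac12(1-\kappa)>27/26 .
\end{equation}

We have $Z_k=\{l_0\}$ exactly when $k>n'$. The geometric mean of Eq.~(\ref{cell}) over $o$ is therefore
\begin{equation}
\mu(\text{cell})\le C\,2^{-n-n'/26}\prod_v\delta_v^{1/2-\kappa}.
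\end{equation}
The sums over the powers of two $\delta_v\le16$ converge. Given $l_0$, $n$ and $n'$, there are at most $(n'+1)^N$ choices of the $x_l$, so the sum over $n'$ converges as well. Summing over $2^{-n}\le2\epsilon$ proves Eq.~(\ref{upper}).

\newapp{D}{Transmission zeros and the tail}

We prove that $\Prob_0(p_c\le\epsilon)\ge C'\epsilon$ for small $\epsilon$, with $C'>0$. Take $c$ horizontal. Let $v$ be the node it enters, $l$ the other incoming link, and $k,k'$ the outgoing links.

The other $N-4$ links scatter amplitudes from $k,k'$ to $c,l$ by a unitary $2\times2$ matrix $G$. It is a real-analytic function of their phases outside the algebraic set $\Sigma$ on which $1-U'$ is singular, where $U'$ is the compression of $U$ to those links.

The set $\Sigma$ has codimension at least two. A null vector of $1-U'$ loses no norm under $U'$, so it is an eigenvector of $U$ that vanishes at $c$. By Appendix A, the union of all global phase shifts of $\Sigma$ therefore has measure zero. Each orbit of the shift meets $\Sigma$ in finitely many points, so this semialgebraic union has dimension $\dim\Sigma+1$. The claim follows.

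Put $g=|G_{lk}|^2$. Reflection in the column of $v$ exchanges $c$ and $l$ and fixes $k$. Hence $g$ and $1-g$ have the same law, and $g-\frac12$ either vanishes identically or takes both signs. In the second case $\Sigma\cup\{g=\frac12\}$ disconnects the torus of phases, so it has codimension one. It then contains a piece of smooth hypersurface disjoint from $\Sigma$, near which $g$ is Lipschitz. In both cases, for small $\eta$,
\begin{equation}
\Prob\big(|g-\tfrac12|\le\eta\big)\ge C'\eta .
\end{equation}

The amplitude to go from $c$ to a first arrival at $l$ is
\begin{equation}
t=2^{-1/2}\big(\pm G_{lk}e^{i\theta_k}\pm G_{lk'}e^{i\theta_{k'}}\big),
\end{equation}
and $|G_{lk'}|^2=1-g$. If $|g-\frac12|\le\eta$ and $\theta_k$ is within $\eta$ of destructive interference, then $|t|\le3\eta$.

Summing the returns to $l$ gives $|\psi_l|=|t|/|1-re^{i\theta_l}|$, where $t$ and the return amplitude $r$ do not depend on $\theta_l$. The denominator is at least one for half of the values of $\theta_l$. Thus $\Prob(I_l\le9\eta^2)\ge C'\eta^2$. By Eq.~(\ref{palm}), $\Prob(I_l\le\epsilon)\le N\Prob_0(p_l\le\epsilon)$, and symmetry gives the claimed bound for $p_c$.

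We now have $C'\epsilon\le\Prob_0(p_c\le\epsilon)\le C\epsilon$. Equation (\ref{palm}) gives
\begin{equation}
\Prob(W>x)=N\,\E_0\big[p_c\,\mathbf 1_{p_c<1/x}\big]\le NC/x^2 .
\end{equation}
For the lower bound, restrict to $C'/(2Cx)<p_c<1/x$, an event of probability at least $C'/(2x)$. Since $A^2=W-1$ and $A^2/N\le|\psi|_{\max}^2\le A^2$, Theorem 2 follows.

\newapp{E}{Resonators and growth of the maximum}

\paragraph{Reduction to a quasimode.}
Let $\Pi$ be the spectral projector of $U$ onto the arc $|z-1|\le2\eta$, with $\eta<1$. Each $\Pi_{ll}$ is at most the sum of $m$ over the eigenvectors in this arc. By invariance under global phase shifts, that sum has mean at most $\eta N\E m=\eta\,\E M$.

Suppose a unit vector $u$, supported on a set $B$ of links, satisfies $\|(U-1)u\|\le\eta$. Then $\sum_{l\in B}\Pi_{ll}\ge\langle u,\Pi u\rangle\ge3/4$. If, with probability at least $1/2$, one of several sets of size $|B|$ supports such a quasimode, it follows that
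\begin{equation}\label{quasi}
\E M\ge\frac{3}{8\eta|B|}.
\end{equation}

\paragraph{A gapped phase pattern.}
On the infinite lattice, give horizontal links phase zero. Give upward and downward links in column $j$ the phases $+\pi j/2$ and $-\pi j/2$. The resulting operator $U_0$ is a magnetic quantum walk \cite{CFGW}.

On horizontal links, $U_0^2$ is a restriction of a walk that is translation invariant in the vertical direction. At vertical momentum $k$, this walk applies
\begin{equation}
He^{i(k+\pi j/2)\sigma_z}H=e^{i(k+\pi j/2)\sigma_x}
\end{equation}
at site $j$ and then shifts the two components in opposite directions. Its transfer matrix at eigenvalue $z=e^{i\omega}$ is
\begin{equation}
T_j=\frac1{\cos(k+\pi j/2)}\begin{pmatrix}z^{-1}&is_j\\-is_j&z\end{pmatrix},
\end{equation}
with $s_j=\sin(k+\pi j/2)$ and $\det T_j=1$. Over one period, $\sum_js_js_{j+1}=0$ and $s_0s_2+s_1s_3=-1$. The product of the four sines and the product of the four cosines both equal $\sin^2k\cos^2k$. Expanding the trace gives
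\begin{equation}
\mathrm{tr}\,T_3T_2T_1T_0=2-\frac{16\sin^22\omega}{\sin^22k}.
\end{equation}
The spectrum therefore lies in $|\sin2\omega|\le1/2$. The restriction of $U_0^2$ to vertical links is unitarily equivalent, so $U_0$ has a gap. After a global phase shift, $\|(1-U_0)^{-1}\|\le K$ for a fixed $K\ge1$.

\paragraph{The resonator.}
Let $B$ be the set of links within distance $r$ of a link $l$, so that $|B|\le Cr^2$. With probability at least $(2\pi K)^{-|B|}$, all phases in $B\setminus\{l\}$ are within $1/(2K)$ of those of $U_0$. Let $U_1$ have these phases on $B\setminus\{l\}$ and those of $U_0$ elsewhere. Then $\|(1-U_1)^{-1}\|\le2K$.

Conjugation by $e^{a_0\,\mathrm{dist}(\cdot,l)}$ changes $U_1$ by $O(a_0)$ in norm \cite{CT}. So, for a small fixed $a_0>0$, the vector $u=(1-U_1)^{-1}|l\rangle$ satisfies $\|e^{a_0\,\mathrm{dist}(\cdot,l)}u\|\le4K$.

Since $U_1u=u-|l\rangle$, unitarity gives $|u_l-1|=|u_l|$, and hence $|u_l|\ge1/2$. There is thus a value of $\theta_l$ that makes $u$ an exact eigenvector with eigenvalue one. Suppose $\theta_l$ is within $e^{-a_0r}$ of that value. Then $u$, cut off at distance $r-1$ and normalized, is a quasimode of the actual network with $\eta=Ce^{-a_0r}$.

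This event depends only on the phases in $B$ and has probability at least $e^{-C_0r^2}$ for a constant $C_0$. Take $r=\lfloor\sqrt{\ln L/C_0}\rfloor$, so that the probability is at least $1/L$. The torus contains of order $L^2/r^2$ disjoint even translates of $B$. With probability tending to one, one of them supports a quasimode. Equation (\ref{quasi}) gives $\E M\ge e^{a_0r}/(Cr^2)$. Together with Eq.~(\ref{sumrule}), this proves Theorem 3.

\newapp{F}{Exponents under multifractal scaling}

For every $s>0$,
\begin{equation}\label{sandwich}
(P_s/N)^{1/s}\le m\le P_s^{1/s}.
\end{equation}
Apply (H)(i) and let $s\to\infty$ after $L\to\infty$. This shows that $-\ln m/\ln L\to\alpha_-$ in probability. Restricting the averages to typical samples then gives, for all real $r$ and all $q<2$,
\begin{equation}\label{lowF}
\begin{aligned}
\E_0m^r&\ge L^{-r\alpha_-+o(1)},\\
\E_0\big[m^qP_{1-q}\big]&\ge L^{-q\alpha_--\tau^\typ(1-q)+o(1)}.
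\end{aligned}
\end{equation}

For $0<r\le q_c$, use $m^r\le P_{q_c}^{r/q_c}$ and (H)(ii). For $r<0$, use $m^r\le(P_s/N)^{r/s}$ and (H)(ii), and let $s\to\infty$. Both give the matching upper bound, so
\begin{equation}\label{mF}
\E_0m^r=L^{-r\alpha_-+o(1)}\qquad(r\le q_c).
\end{equation}
Since $m$ has the same law in the open network, this determines $\tilde\tau_{\max}$.

Now put $s=1-q$. For conjugate exponents $k,k'>1$, H\"older's inequality and Eq.~(\ref{moments}) give
\begin{equation}
\E M^q\le\big(\E_0m^{qk'}\big)^{1/k'}\big(\E_0P_s^k\big)^{1/k}.
\end{equation}
By Eq.~(\ref{mF}) and (H)(ii), this matches Eq.~(\ref{lowF}) whenever $qk'\le q_c$ and $-1<ks\le q_c$.

For $1-q_c<q<1$, take $k=q_c/s$. Then $qk'=qq_c/(q_c-1+q)\le q_c$. For $1\le q<2q_c/(q_c+1)$, take $k'=q_c/q$. Then $ks=-q_c(q-1)/(q_c-q)>-1$.

Finally, for $q\le1-q_c$ the lower bound in Eq.~(\ref{lowF}) is $L^{-\alpha_-+o(1)}$. Since $M\ge1$, we have $\E M^q\le\E M^{q'}$ for every $q'>1-q_c$. Letting $q'\downarrow1-q_c$ in the case already proved gives the same upper bound. This completes the proof of Theorem 4.

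\end{document}
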